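\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ip}[2]{\langle #1,\,#2\rangle}

\title[Connected components of a tropical prevariety]
{Counting the connected components of a tropical prevariety by lattice points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that $k$ tropical polynomials of degrees at most $d$, with
infinite coefficients allowed, define a prevariety in $\R^n$ with at
most $\binom{k+n-2}{n-1}\binom{nd+n}{n}$ connected components. The
proof applies elementary linear algebra to a point of each component
nearest to the origin. The bound
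$\binom{k+7n-1}{3n}\frac{d^{3n}}{k+n+1}$ of Davydow and Grigoriev
follows, and their smaller bound for isolated points turns out to hold
for all components. A separate short argument confirms their conjecture
on the sum of Betti numbers.
\end{abstract}

\maketitle
\tableofcontents

{\bf AMS classification}: 14T05

\section{Introduction}

Let $V\subset\R^n$ be the set of common tropical zeros of polynomials
$f_1,\dots,f_k$ of degrees at most $d$, where $n,k,d\ge1$ and some
coefficients may be infinite. Denote by $c$ the number of connected
components of $V$. The main theorem of Davydow and Grigoriev
\cite[Corollary~9.3]{DG} is the inequality
\begin{equation}\label{connected}
c\le\binom{k+7n-1}{3n}\cdot\frac{d^{3n}}{k+n+1}.
\end{equation}
They also bound the number of isolated points of $V$ by
\begin{equation}\label{isolated}
\binom{k+4n}{3n}\cdot\frac{d^{n}}{k+n+1}.
\end{equation}
The purpose of this paper is to give a short proof of
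\eqref{connected} from the definitions. We establish
(Theorem~\ref{theorem-count}) the stronger bound
\begin{equation}\label{new}
c\le\binom{k+n-2}{n-1}\binom{nd+n}{n},
\end{equation}
which is smaller than both \eqref{connected} and \eqref{isolated} for
all $n,k,d$ (Corollary~\ref{corollary-main}). For fixed $n$ it has the
order $k^{n-1}d^n$, as do the examples of \cite[Section~8]{DG}. The
refinements in \cite{DG} for finite coefficients, and for isolated
zeros of polynomials of unequal degrees, are not treated here.

The proof in \cite{DG} makes $V$ compact with the help of extra
variables, finds a generalized vertex in each component, and shows by
perturbation arguments that this vertex is a stable solution of $n$ of
the polynomials. Stable solutions are then counted by the tropical
Bezout theorem \cite{RST}.

Later Grigoriev and Vorobjov \cite{GV} bounded the number of faces of
$V$, and the sum of its Betti numbers, by $(2^{n+1}-1)(kd)^n$. They
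triangulate the dual subdivision of the Minkowski sum of the Newton
polytopes and compare volumes. Their bound does not imply
\eqref{connected}: for $k=n$ and fixed $d$ it exceeds $n^n$, whereas
\eqref{connected} is exponential in $n$. For $k\le n$, Ren \cite{Ren}
proved by lifting to algebraic hypersurfaces that the stable
intersection, if nonempty, meets every component of $V$. Transverse
points of redundant systems are counted by Nisse \cite{Nisse} through
the tropical Bernstein theorem.

Our tool is a \emph{label} of a point, which consists of $n$ indices of
polynomials and one lattice point. Every component contains a labelled
point (Theorem~\ref{theorem-existence}), and different points have
different labels (Theorem~\ref{theorem-uniqueness}), so it remains to
count the labels. No compactification, perturbation, dual subdivision,
volume or form of the Bezout theorem is needed.

Several ingredients have earlier sources. Starred monomials, the motion
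orthogonal to the differences of their exponents, and the choice of a
multiset of $n$ polynomials are taken from
\cite[Sections~4 and~6]{DG}. Representing a component by its nearest
point is customary in real algebraic geometry.
Lemma~\ref{lemma-monotone} is the usual monotonicity of subgradients
\cite[Section~24]{Rock}. Lattice points of a Minkowski sum were
assigned to the cells of a generic mixed subdivision, by means of a
fixed small generic shift, by Canny and Emiris \cite{CE}, and Bihan
\cite{Bihan} used this device to count nondegenerate tropical solutions
for $k=n$. In that language, the idea of the present proof is to use the
nearest point itself as the direction of the shift, which removes all
need for genericity.

Section~\ref{section-prevarieties} fixes the notation. Labels are
studied in Section~\ref{section-labels} and counted in
Section~\ref{section-count}, which completes the proof of
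\eqref{connected}--\eqref{new}. In Section~\ref{section-betti}, on
which this proof does not depend, we confirm the conjecture of
\cite{DG} that \eqref{connected} also bounds the sum of Betti numbers
of $V$.

\section{Tropical prevarieties and starred exponents}
\label{section-prevarieties}

\begin{definition}
A \emph{tropical polynomial} of degree at most $d$ is an expression
$$f_i(x)=\min_{a\in A_i}\bigl(c_{i,a}+\ip{a}{x}\bigr),\qquad x\in\R^n,$$
where $c_{i,a}\in\R$, and $A_i\subset\Z_{\ge0}^n$ is a set of
\emph{exponents}, each with the sum of coordinates at most $d$. The
exponents absent from $A_i$ are those with infinite coefficients.
\end{definition}

We assume that each $A_i$ is nonempty. A polynomial with no finite
coefficient imposes no condition, so it can be replaced by a copy of a
polynomial of the system that has one. If there is no such polynomial,
then $V=\R^n$ and the bounds are trivial.

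\begin{definition}
An exponent $a\in A_i$ is \emph{starred} at $x$ if
$c_{i,a}+\ip{a}{x}=f_i(x)$. We write $A_i(x)$ for the set of these
exponents. The \emph{tropical prevariety} of $f_1,\dots,f_k$ is
$$V=\{x\in\R^n:\ |A_i(x)|\ge2\ \text{ for all } 1\le i\le k\}.$$
\end{definition}

The set $V$ is a finite union of closed polyhedra, so $V$ and its
connected components are closed. Starred exponents at two points are
related as follows:

\begin{lemma}\label{lemma-monotone}
If $a\in A_i(x)$ and $a'\in A_i(y)$, then $\ip{a-a'}{y-x}\ge0$. The
inequality is strict if $a'\notin A_i(x)$.
\end{lemma}

\begin{proof}
Add the inequalities
$$c_{i,a}+\ip{a}{x}\le c_{i,a'}+\ip{a'}{x},\qquad
  c_{i,a'}+\ip{a'}{y}\le c_{i,a}+\ip{a}{y}.$$
The first of them is strict if $a'\notin A_i(x)$.
\end{proof}

\section{Labelled points}
\label{section-labels}

\begin{definition}
Let $1=i_1\le i_2\le\dots\le i_n\le k$ be integers and let $s\in\Z^n$.
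The tuple $(i_1,\dots,i_n;s)$ is a \emph{label} of a point $x\in V$ if
there are exponents $a_j,b_j\in A_{i_j}(x)$ and real numbers $t_j\ge0$
such that
\begin{equation}\label{label}
x=\sum_{j=1}^n t_j(b_j-a_j),\qquad s=\sum_{j=1}^n a_j.
\end{equation}
\end{definition}

A point may have several labels, or none.

\begin{example}
Let $n=k=1$ and $f_1=\min(2,\ x,\ 2x-1,\ 3x)$. The zeros are $2$, $1$
and $-1$, with starred exponents $\{0,1\}$, $\{1,2\}$ and $\{2,3\}$.
Since
$$2=2\cdot(1-0),\qquad 1=1\cdot(2-1),\qquad -1=1\cdot(2-3),$$
their labels have $s=0$, $s=1$ and $s=3$. Here $s$ is the slope of
$f_1$ on the side of the zero that faces away from the origin.
\end{example}

First we show that there are enough labelled points:

\begin{theorem}\label{theorem-existence}
Every connected component $C$ of $V$ contains a point which has a
label.
\end{theorem}

\begin{proof}
Let $x$ be a point of $C$ nearest to the origin. Let $L$ be the linear
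span of the differences $b-a$, where $a,b\in A_i(x)$ and $1\le i\le k$.
Take any $u\perp L$. At the point $x+\varepsilon u$ the monomials of
$f_i$ starred at $x$ are still equal to each other, and for small
$|\varepsilon|$ they are still smaller than the remaining ones. Hence a
short segment of such points lies in $V$, and therefore in $C$. Thus
$\|x+\varepsilon u\|^2$ has a local minimum at $\varepsilon=0$, which
gives $\ip{x}{u}=0$. This proves that $x\in L$.

Choose among the differences a basis $b_j-a_j$, $1\le j\le\dim L$, of
$L$, where $a_j,b_j\in A_{i_j}(x)$. As $|A_1(x)|\ge2$, we can start with
$i_1=1$. Expand $x$ in this basis, and interchange $a_j$ and $b_j$
whenever the coefficient is negative. If there are fewer than $n$
terms, add copies of the first pair with zero coefficients. Ordering the
terms by $i_j$ and putting $s=\sum a_j$, we get \eqref{label}.
\end{proof}

Next we show that a label determines its point:

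\begin{theorem}\label{theorem-uniqueness}
If $x,y\in V$ have a common label, then $x=y$.
\end{theorem}

\begin{proof}
Let $a_j,b_j,t_j$ be the data of \eqref{label} for $x$, and let
$a_j',b_j',t_j'$ be those for $y$. The indices $i_j$ are the same for
both points, so the numbers $\ip{a_j-a_j'}{y-x}$ are nonnegative by
Lemma~\ref{lemma-monotone}. Their sum is $\ip{s-s}{y-x}=0$, so they all
vanish. By the same lemma,
$$\ip{b_j-a_j}{y-x}=\ip{b_j-a_j'}{y-x}\ge0.$$
Multiplying by $t_j$ and summing over $j$, we obtain
$\ip{x}{y-x}\ge0$. By symmetry $\ip{y}{x-y}\ge0$. The sum of the last
two inequalities is $-\|x-y\|^2\ge0$.
\end{proof}

\section{Counting the connected components}
\label{section-count}

\begin{theorem}\label{theorem-count}
The prevariety $V$ has at most $\binom{k+n-2}{n-1}\binom{nd+n}{n}$
connected components.
\end{theorem}

\begin{proof}
By Theorems~\ref{theorem-existence} and~\ref{theorem-uniqueness} there
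are no more components than labels. The sequence $i_2\le\dots\le i_n$
can be chosen in $\binom{k+n-2}{n-1}$ ways. The vector $s$ has
nonnegative integer coordinates with the sum at most $nd$, and there
are $\binom{nd+n}{n}$ such vectors.
\end{proof}

To compare this with \eqref{connected} and \eqref{isolated} we need
one inequality between binomial coefficients:

\begin{lemma}\label{lemma-binomial}
For integers $m\ge n\ge1$ and $d\ge1$,
$$\binom{m}{n}\binom{nd+n}{n}<\binom{m+3n+1}{3n}\cdot\frac{d^n}{m+2}.$$
\end{lemma}

\begin{proof}
In Vandermonde's identity
$\binom{m+3n+1}{3n}=\sum_j\binom{m}{j}\binom{3n+1}{3n-j}$ keep only the
terms $j=n$ and $j=n+1$. The omitted term $j=0$ is positive, so
\begin{align*}
\binom{m+3n+1}{3n}
&>\binom{m}{n}\binom{3n+1}{2n}
  \Bigl(1+\frac{m-n}{n+1}\cdot\frac{2n}{n+2}\Bigr)\\
&\ge\binom{m}{n}\binom{3n+1}{2n}\frac{m+2}{n+2}.
\end{align*}
For $1\le j\le n$ we have $d(2n+j)\ge\frac32d(n+j)\ge\frac32(nd+j)$.
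Hence
$$d^n\binom{3n+1}{2n}=\frac{3n+1}{n+1}\prod_{j=1}^n\frac{d(2n+j)}{j}
\ge2\Bigl(\frac32\Bigr)^{n}\binom{nd+n}{n}.$$
It remains to note that $2(3/2)^n\ge n+2$.
\end{proof}

Now the theorem of Davydow and Grigoriev follows:

\begin{corollary}\label{corollary-main}
For any $k$ tropical polynomials in $n$ variables of degrees at most
$d$, with finite or infinite coefficients, the number $c$ of connected
components of their prevariety satisfies
$$c<\binom{k+4n}{3n}\cdot\frac{d^n}{k+n+1}
   \le\binom{k+7n-1}{3n}\cdot\frac{d^{3n}}{k+n+1}.$$
\end{corollary}

\begin{proof}
Since $\binom{k+n-2}{n-1}\le\binom{k+n-1}{n}$, the first inequality
follows from Theorem~\ref{theorem-count} and
Lemma~\ref{lemma-binomial} with $m=k+n-1$. The second holds because
$4n\le7n-1$ and $d\ge1$.
\end{proof}

\section{Estimating the sum of Betti numbers}
\label{section-betti}

Sums of exponents can also label regions of the complement of $V$, and
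this bounds all Betti numbers $\beta_q(V)=\dim H_q(V;\R)$. We use two
standard facts \cite[Sections~4.G and~3.3]{Hatcher}, combined as is
usual in counting holes in unions of convex sets (see e.g.\
\cite{ACDG}).
\begin{itemize}
\item \emph{Nerve theorem.} The union of a finite family of open convex
sets in $\R^n$ is homotopy equivalent to the simplicial complex whose
simplices are the subfamilies with a common point.
\item \emph{Alexander duality.} If $K\subset\R^n$ is a nonempty finite
union of convex polytopes, then
$H^q(K;\R)\cong\widetilde H_{n-q-1}(\R^n\setminus K;\R)$ for all
$q\ge0$. In particular, $\beta_q(K)=0$ for $q\ge n$.
\end{itemize}

\begin{theorem}
The Betti numbers of $V$ satisfy
$$\sum_q\beta_q(V)\le\binom{k+2n}{n}\binom{nd+n}{n}
  <\binom{k+7n-1}{3n}\cdot\frac{d^{n}}{k+n+1}.$$
\end{theorem}

\begin{proof}
Any finite set of cycles in $V$ lies in $K=V\cap S$ for a large
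$n$-simplex $S$. If their classes are independent in $V$, they are
independent in $K$. So it suffices to bound $\sum_q\beta_q(K)$ for
nonempty $K$ of this form.

The set $\R^n\setminus K$ is the union of the $n+1$ open half-spaces
which make up $\R^n\setminus S$ and of the open convex sets
$$U_{i,a}=\{x:\ A_i(x)=\{a\}\},\qquad 1\le i\le k,\ a\in A_i.$$
By the two facts above, for $0\le q<n$ the number $\beta_q(K)$ is at
most the number of subfamilies of $n-q$ of these sets with a common
point.

Such a subfamily consists of some half-spaces and of sets $U_{i,a_i}$,
one for each $i$ in some $I\subset\{1,\dots,k\}$. The half-spaces and
$I$ can be chosen in $\binom{k+n+1}{n-q}$ ways. After this choice the
subfamily is determined by $\sum_{i\in I}a_i$, which takes at most
$\binom{nd+n}{n}$ values. Indeed, let $x\in\bigcap_{i\in I}U_{i,a_i}$
and $y\in\bigcap_{i\in I}U_{i,a_i'}$, where $\sum a_i=\sum a_i'$. Then
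$\sum\ip{a_i-a_i'}{y-x}=0$, and Lemma~\ref{lemma-monotone} gives
$a_i'\in A_i(x)=\{a_i\}$ for every $i\in I$.

The first inequality now follows from
$$\sum_{q=0}^{n-1}\binom{k+n+1}{n-q}
  \le\sum_{q=0}^{n-1}\binom{k+n+1}{n-q}\binom{n-1}{q}
  =\binom{k+2n}{n}.$$
The second follows from Lemma~\ref{lemma-binomial} with $m=k+2n$,
because $5n+1\le7n-1$.
\end{proof}

\begin{thebibliography}{10}

\bibitem{DG}
A.~Davydow, D.~Grigoriev,
\emph{Bounds on the number of connected components for tropical
prevarieties}, arXiv:1511.06609. Statements are numbered as in the
version of November 2015.

\bibitem{RST}
J.~Richter-Gebert, B.~Sturmfels, T.~Theobald,
\emph{First steps in tropical geometry},
Contemp. Math. 377 (2005), 289--317.

\bibitem{GV}
D.~Grigoriev, N.~Vorobjov,
\emph{Upper bounds on Betti numbers of tropical prevarieties},
arXiv:1709.08594.

\bibitem{Ren}
Y.~Ren,
\emph{On intersections and stable intersections of tropical
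hypersurfaces}, Algebraic Combinatorics 7 (2024), 9--15.

\bibitem{Nisse}
M.~Nisse,
\emph{Tropical degrees and stable intersections}, arXiv:2605.24966.

\bibitem{Rock}
R.~T.~Rockafellar,
\emph{Convex Analysis}, Princeton University Press, 1970.

\bibitem{CE}
J.~Canny, I.~Emiris,
\emph{A subdivision-based algorithm for the sparse resultant},
J. ACM 47 (2000), 417--451.

\bibitem{Bihan}
F.~Bihan,
\emph{Irrational mixed decomposition and sharp fewnomial bounds for
tropical polynomial systems}, arXiv:1410.7905.

\bibitem{Hatcher}
A.~Hatcher,
\emph{Algebraic Topology}, Cambridge University Press, 2002.

\bibitem{ACDG}
B.~Aronov, O.~Cheong, M.~G.~Dobbins, X.~Goaoc,
\emph{The number of holes in the union of translates of a convex set in
three dimensions}, Proc. SoCG 2016, LIPIcs, Article~10.

\end{thebibliography}

\end{document}
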